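\documentclass[a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{remark}[subsubsection]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\SF}{\mathcal{S}_F}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Nm}{\mathbf{N}}
\DeclareMathOperator{\Shaf}{Shaf}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
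\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Mid}{mid}
\DeclareMathOperator{\pr}{pr}

\begin{document}
\title{A quantitative unpolarized Shafarevich theorem\\ for K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}
We count K3 surfaces over a number field $K$ with good reduction outside a finite set $S$, without fixing a polarization. Our bound depends effectively on $K$ and $S$ alone. It covers all isogeny classes, and all isomorphism classes outside one explicit type. The proof compares Galois stable lattices by means of a few small primes, and does not involve the heights of the surfaces.

\subsection{Finiteness theorems}
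Fix $K\subset\Qb\subset\C$ and a finite set $S$ of finite places of $K$. Let $\Shaf(K,S)$ be the set of $K$-isomorphism classes of K3 surfaces $X/K$ such that $H^2_{\textup{\'et}}(X_{\Qb},\Q_\ell)$ is unramified at $v$ for all finite places $v\notin S$ and all $\ell$ prime to $v$. It contains every K3 surface with good reduction outside $S$.

Faltings \cite{Fal83} and Zarhin \cite{Zar85} proved the Shafarevich conjecture for abelian varieties, and Andr\'e \cite{And96} proved it for K3 surfaces of a given degree. She \cite{She17} removed the condition on the degree. Takamatsu \cite{Tak20} then weakened good reduction to the condition above.

\begin{theorem}[She, Takamatsu]\label{she}
The set $\Shaf(K,S)$ is finite.
\end{theorem}

Fu, Li, Takamatsu and Zou \cite{FLTZ22} extended this to hyperk\"ahler varieties. These proofs bound neither the number of surfaces nor their Picard discriminants. They rest on the finiteness of isogeny classes of abelian varieties, where the general estimates depend on a height over which one has no effective control. The closest earlier work that avoids this height is \cite{Alp21}.

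\begin{theorem}[Alp\"oge]
The number of $g$-dimensional abelian varieties over $K$ which have good reduction outside $S$ and are of $\GL_2$-type over $\Qb$ is effectively bounded in terms of $g$, $K$ and $S$.
\end{theorem}

\subsection{Statement of the result}
For a K3 surface $X/K$ put
\[H=H^2(X(\C),\Z(1)),\qquad \NS=\operatorname{Pic}(X_{\Qb}),\qquad T=\NS^\perp\subset H,\qquad V=T\otimes\Q .\]
The algebra $E=\End_{\rm Hdg}(V)$ is a totally real or CM field. Put $m=\dim_EV$ and
\[\delta(X)=|\disc\NS|\cdot|\disc\End_{\rm Hdg}(T)|.\]
If $E=\Q$, then $\delta(X)=|\disc\NS|$. Two K3 surfaces are \emph{isogenous} if their Hodge structures $H\otimes\Q$ are isometric. We write $\Gamma_k$ for the absolute Galois group of a field $k$.

\begin{definition}\label{exceptional}
The surface $X$ is \emph{exceptional} if both of the following hold.
\begin{enumerate}
\item The field $E$ is totally real, $m$ is odd, and $m\ge5$.
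\item Either $E\ne\Q$, or every $g\in\Gamma_K$ has a common eigenvalue on $\NS$ and on $T\otimes\Q_2$.
\end{enumerate}
\end{definition}

\begin{theorem}[Main theorem]\label{main}
Put $N=6\,|\disc K|\prod_{v\in S}\Nm v$. There is an effectively computable constant $c$, depending only on $[K:\Q]$, with the following properties.
\begin{enumerate}
\item The set $\Shaf(K,S)$ meets at most $N^{c\log N}$ isogeny classes.
\item For each $D\ge1$, an isogeny class contains at most $(ND)^c$ members of $\Shaf(K,S)$ with $\delta(X)\le D$.
\item If $X\in\Shaf(K,S)$ is not exceptional, then $\delta(X)\le N^c$, and $X$ has a polarization over $K$ of degree at most $N^c$.
\item At most $N^{c\log N}$ members of $\Shaf(K,S)$ are not exceptional.
\end{enumerate}
Under GRH, the bound in (1) and (4) improves to $N^{c\log\log N}$.
\end{theorem}

As in \cite{She17}, a polarization is a $\Gamma_K$-invariant ample class in $\NS$.

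\begin{remark}
Parts (3) and (4) apply to every surface of geometric Picard number $6$, $10$, $14$, $16$, $18$, $19$ or $20$, and to every surface for which $E$ is a CM field. In any Picard number, including $1$, they apply if $E=\Q$ and $\Gamma_K$ acts trivially on $\NS$ but nontrivially on $\det H$. Indeed, the image of $\Gamma_K$ is then Zariski dense in the full orthogonal group of $T\otimes\Q_2$, so some element has no eigenvalue $1$ there.
\end{remark}

\begin{remark}
One would like (4) for the whole of $\Shaf(K,S)$. We do not prove this. For exceptional surfaces we obtain (1) and (2), but no effective bound on $\delta(X)$. The obstacle is that the Galois image modulo $\ell$ may lie in $\SO_{m-1}\subset\SO_m$. For odd $m\ge5$ this subgroup has full rank and no nontrivial algebraic characters, so our arguments do not detect $\ell$. Totally real $E$ with odd $m$ is also the special case in the work of Charles \cite{Cha14} on Picard numbers of reductions.
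\end{remark}

\section{K3 surfaces}
\subsection{Conventions}\label{conventions}
\emph{Bounded} means bounded by an effectively computable function of $[K:\Q]$. The letter $c$ denotes a bounded constant which may change at each occurrence. Replacing $N$ by a bounded multiple does not affect Theorem \ref{main}. We may therefore assume that $N$ is divisible by all primes below a bounded threshold, which is specified in \ref{rankthree}.

For each prime $\ell$ fix an embedding $\Qb\subset\Qb_\ell$. Let $\OO$ be the valuation ring of $\Qb_\ell$, and normalize $\ord=\ord_\ell$ by $\ord\ell=1$. A congruence holds \emph{to order $s$} if the difference has valuation at least $s$. A subscript $\ell$ denotes $\ell$-adic completion. We use three standard facts.
\begin{itemize}
\item A number field of bounded degree which is unramified outside $N$ has discriminant and class number at most $N^c$. There are at most $N^c$ such fields.
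\item If $k$ is such a field and $1\le N'\le N^c$, then at most $N^c$ classes in $k^\times/k^{\times2}$ have even valuation at all primes not dividing $N'$.
\item Given a bounded number of nonzero algebraic numbers $z$ of bounded degree and multiplicative height at most $N^c$, there is a positive integer $M\le N^c$ with $\ord_\ell z\le\ord_\ell M$ for all $z$ and $\ell$.
\end{itemize}

\subsection{Cohomology of K3 surfaces}
We recall the results that we need.

\begin{theorem}[{\cite{Zar83}, \cite[Lemma 3.2]{vG08}}]\label{zarhin}
The Hodge structure $V$ is simple, and the adjoint involution on $E$ is complex conjugation. The intersection form is $\operatorname{Tr}_{E/\Q}\Phi$ for a unique symmetric or hermitian form $\Phi$ over $E$. The Mumford--Tate group $G$ of $V$ is the restriction of scalars to $\Q$ of $\SO(\Phi)$ if $E$ is totally real, and of $\mathrm U(\Phi)$ otherwise. In the first case $m\ge3$.
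\end{theorem}

\begin{theorem}[{\cite{DMOS82,Tan95,And96,Com19}}]\label{mt}
Let $X,Y$ be K3 surfaces over a number field. All Hodge classes in tensor powers of $H(X)\oplus H(Y)$ are absolute Hodge classes. For each $\ell$, the identity component of the Zariski closure of the Galois image on $(H(X)\oplus H(Y))\otimes\Q_\ell$ is the base change of the Mumford--Tate group.
\end{theorem}

In particular, the Galois group acts on each lattice of Hodge classes through a finite quotient, compatibly with the $\ell$-adic and de Rham realizations.

\begin{theorem}\label{local}
Let $X$ be a K3 surface over a finite extension of $\Q_p$ with residue field of order $q$.
\begin{enumerate}
\item \textup{\cite[Thms.\ B, D]{Och99}} Let $\sigma$ be an element of the Weil group which induces a nonnegative power of geometric Frobenius. Its trace on $\ell$-adic $H^2$ is an integer independent of $\ell\neq p$. If $\sigma$ lies in inertia, this integer is also its trace on $D_{\rm pst}$ of the $p$-adic $H^2$, which is potentially semistable.
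\item \textup{\cite{RZ82,dJ96}} If the $\ell$-adic $H^2$ is unramified, its geometric Frobenius eigenvalues have all complex absolute values equal to $q$.
\end{enumerate}
\end{theorem}

Ochiai's theorems concern alternating sums of traces. For a K3 surface these determine the trace on $H^2$.

Let $X\in\Shaf(K,S)$, and let $v\nmid N$ be a prime of a finite extension of $K$. By \ref{local}, the characteristic polynomial of the Frobenius element $\Fr_v$ on $V_\ell$ has rational coefficients and is independent of $\ell$ prime to $v$. We call its roots the \emph{eigenvalues at $v$}. They are permuted by inversion, have all complex absolute values $1$, and become integral after multiplication by $\Nm v$. So they are units away from the residue characteristic of $v$, and have height at most $\Nm v$.

\begin{definition}
Let $F\supset K$ be Galois over $\Q$. We denote by $\SF$ the set of $X\in\Shaf(K,S)$ such that $\Gamma_F$ acts trivially on $H/12H$. Two members of $\SF$ are \emph{similar} if their Hodge structures $V$ are isomorphic, not necessarily isometrically.
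\end{definition}

Every $X\in\Shaf(K,S)$ lies in $\SF$ for some $F$ of bounded degree and unramified outside $N$. There are at most $N^c$ such fields, and \emph{we fix one from now on}.

\begin{lemma}\label{field}
Let $X,Y\in\SF$.
\begin{enumerate}
\item The group $\Gamma_F$ fixes all Hodge classes in tensor powers of $H(X)\oplus H(Y)$. In particular, it commutes with morphisms of Hodge structures, and acts trivially on $\NS$ and on $T^\vee/T\simeq\NS^\vee/\NS$. Its image on $V_\ell$ has Zariski closure $G_{\Q_\ell}$.
\item The field $E$ embeds in $F$.
\item Inertia at a prime of $F$ not above $\ell$ acts unipotently on $V_\ell$. At primes above $\ell$, the representation $V_\ell$ is semistable.
\item If $\Gamma_F$ has the same character on $V(X)_2$ and $V(Y)_2$, then $X$ and $Y$ are similar.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) A lattice of Hodge classes is primitive, so $\Gamma_F$ acts on it through a finite group which is trivial modulo $3$. Such a group is trivial. Since $G$ is the stabilizer of the Hodge tensors, it contains the Galois image. Density follows from \ref{mt}.

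(2) By (1), the de Rham realizations of the elements of $E$ are defined over $F$. So $E$ acts $F$-linearly on the line $H^0(X_F,\Omega^2)$.

(3) Choose $\ell'\in\{2,3\}$ different from the residue characteristic. The eigenvalues of an element of inertia on $H_{\ell'}$ are roots of unity congruent to $1$ modulo $4$ or $3$, so they equal $1$. By \ref{local}, its trace is $22$ on every $H_\ell$ with $\ell$ different from the residue characteristic, and on $D_{\rm pst}$. As its eigenvalues there are roots of unity, both assertions follow.

(4) The representations are semisimple by (1), hence isomorphic. By \ref{mt} there is a nonzero Hodge morphism $V(X)\to V(Y)$. It is an isomorphism because both sides are simple.
\end{proof}

\subsection{Small primes}
We use Weiss's form of the Chebotarev theorem \cite{Wei83}, as given in \cite[Thm.\ 3.1]{TZ17}. Let $L/k$ be a Galois extension of number fields, $C$ a conjugacy class, and $A$ an abelian subgroup meeting $C$. Put $n=[L^A:\Q]$, let $Q$ be the largest norm of the conductor of a character of $A$, and put $y=2|\disc L^A|Qn^n$. There is an absolute effective $c_0$ such that, for $x\ge y^{c_0}$,
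\begin{equation}\label{cheb}
\#\{v:\Nm v\le x,\ \Fr_v\in C\}\ \ge\ \frac{x}{y^{c_0}|A|\log x}.
\end{equation}
The first case of the next lemma is a variant of an argument of Faltings \cite{Fal83}.

\begin{lemma}\label{small}
Let $k$ be $K$ or $F$, and let $c_1$ be bounded. Consider one of the following conditions on a prime $v$ of $k$.
\begin{enumerate}
\item $f(\Fr_v)\ne0$. Here $f\colon\Gamma_k\to\Qb_2$ is a class function which is not identically zero. It is a polynomial of bounded degree in the matrix entries of a representation $R$ over $\Q_2$, of bounded dimension and unramified outside $N$.
\item $\Fr_v$ has a prescribed image in the Galois group of a given abelian extension of $k$ whose conductor has norm at most $N^{c_1}$.
\end{enumerate}
The condition holds for at least $N^{c_1}$ primes of degree one and norm at most $N^c$, whose residue characteristics are distinct and do not divide $N$. Under GRH, condition (1) holds for some $v\nmid N$ with $\Nm v\le(\log N)^c$.
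\end{lemma}
\begin{proof}
In case (1), replace $R$ by a sum of tensor powers, so that $f$ is linear. Let $B$ be the $\Z_2$-span of $R(\Gamma_k)$, an algebra of bounded rank. Let $L$ be the field cut out by $\Gamma_k\to(B/2B)^\times$. It has bounded degree and is unramified outside $N$. Choose $g_0$ with $|f(g_0)|_2$ maximal. For $g\in g_0\Gamma_L$ we have $R(g)-R(g_0)\in2B$, so $|f(g)-f(g_0)|_2\le\frac12|f(g_0)|_2$ and $f(g)\ne0$. Apply \eqref{cheb} with $A=\langle g_0\rangle$.

In case (2), apply \eqref{cheb} with $A$ the whole Galois group. In both cases $y$ and $|A|$ are at most $N^c$. At most $c\sqrt x$ primes of norm at most $x$ have degree greater than one, so $x=N^c$ suffices. Under GRH, apply \cite{LO77} to $L/k$ instead.
\end{proof}

Let $U=(U_\ell)$ be a family of $\Qb_\ell$-representations of $\Gamma_F$ of bounded dimension. Assume that $U_\ell$ is unramified outside $N\ell$, that the Frobenius polynomials lie in $\Qb[z]$ and are independent of $\ell$, and that $U_2$ is defined over an extension of $\Q_2$ of bounded degree.

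\begin{definition}
Let $\nu$ be the largest number of distinct eigenvalues of any $\Fr_v$ on $U$, for $v\nmid N$. A prime $v\nmid N$ is \emph{generic for $U$} if it attains $\nu$.
\end{definition}

\begin{lemma}\label{generic}
Being generic is a condition of type (1) in \ref{small}. For each $\ell$, no element of the Zariski closure of the image of $\Gamma_F$ in $\GL(U_\ell)$ has more than $\nu$ distinct eigenvalues.
\end{lemma}
\begin{proof}
Having more than $\nu$ distinct eigenvalues is a Zariski open condition, so the second assertion follows from the density of Frobenius elements. For the first, take $f(g)=\det\bigl(\operatorname{tr}(g^{i+j}\mid U_2)\bigr)_{0\le i,j<\nu}$. This vanishes if $g$ has fewer than $\nu$ distinct eigenvalues. Otherwise it is the product of their multiplicities and the square of their Vandermonde determinant.
\end{proof}

\section{A uniform bound for stable lattices}
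Fix $X\in\SF$. For a prime $\ell$ and an embedding $\tau\colon E\to F$, put $V_\tau=V\otimes_{E,\tau}\Qb_\ell$. This is an $m$-dimensional representation of $\Gamma_F$, on which $G$ acts through the full group $\SO(V_\tau,\Phi)$ or $\GL(V_\tau)$. A \emph{lattice} in $V_\tau$ is the $\OO$-span of a basis, and \emph{stable} means $\Gamma_F$-stable. In this section we bound the distance between stable lattices for all $\ell$ at once.

\subsection{Characters modulo prime powers}
The chain argument below goes back to Raynaud \cite{Ray85}; compare \cite{Liu07}. The use of Breuil--Kisin modules for a step of this kind is suggested in \cite{Alp21}.

\begin{lemma}\label{inertia}
Let $k/\Q_\ell$ have degree $d$. Let $\Lambda$ be a $\Gamma_k$-stable lattice in a semistable $\Qb_\ell$-representation with Hodge--Tate weights in $[-r,r]$, where $r\ge1$. Suppose that $\Gamma_k$ acts by a character $\psi$ on a rank one direct summand of $\Lambda/\pi\Lambda$, where $0<\ord\pi<\infty$. Regard $\psi$ as a character of $k^\times$. Then
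\[\psi(x)\equiv\theta(x)\prod_{\sigma\colon k\to\Qb_\ell}\sigma(x)^{a_\sigma}\pmod{\pi'}\qquad(x\in\OO_k^\times),\]
where the integers $|a_\sigma|$ and the ratio $\ord\pi/\ord\pi'$ are effectively bounded in terms of $d$ and $r$. Here $\theta$ is a character with values in $(\OO/\pi')^\times$ whose order is a power of $\ell$ not exceeding $2d$.
\end{lemma}
\begin{proof}
The data are defined over the ring of integers $O$ of a finite extension of $\Q_\ell$ containing all $\sigma(k)$. Let $\varpi$ be a uniformizer of $O$, with $(\pi)=(\varpi^j)$. Let $\kappa$ be the residue field of $k$. Choose a uniformizer $\pi_0$ of $k$, with Eisenstein polynomial $\mathsf E$, and compatible $\ell^t$-th roots $\pi_t$ of $\pi_0$. Put $k_\infty=\bigcup_tk(\pi_t)$ and
\[\fS=W(\kappa)[[u]]\otimes_{\Z_\ell}O=\prod_{i\colon W(\kappa)\to O}O[[u]],\qquad\varphi(u)=u^\ell .\]
The $i$-th component of $\mathsf E$ is $\mathsf E_i=\prod(u-\sigma\pi_0)$, where $\sigma$ runs over the embeddings extending $i$.

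A finite $\varphi$-module $\fM$ over $\fS$ without $u$-torsion has \emph{height $\le h$} if $\mathsf E^h$ kills the cokernel of $\varphi^*\fM\to\fM$. By \cite[\S2.1]{Kis06}, after a Tate twist the $\Gamma_{k_\infty}$-module $\Lambda$ corresponds to a free module $\fM$ of height $\le h=2r$. By Fontaine's equivalence \cite{Fon90}, our summand corresponds to a $\varphi$-stable summand $\mathfrak L$ of $(\fM/\varpi^j)[1/u]$ which is free of rank one.

Put $\fN_s=\varpi^{j-s}\mathfrak L\cap\fM/\varpi^j$ for $0\le s\le j$. By the snake lemma, all $\fN_s/\fN_{s'}$ have height $\le h$. The graded pieces $\fN_s/\fN_{s-1}$ are free of rank one over $\fS/\varpi$, and multiplication by $\varpi$ embeds each in the preceding one. On each piece the cokernel of the linearized $\varphi$ has $O$-length between $0$ and $hd$. Passing to a $\varphi$-stable submodule of colength $b$ increases this length by $(\ell-1)b$. Hence at most $hd$ of the embeddings are strict, and there is a run of $j_1\ge j/(hd+1)$ consecutive pieces which $\varpi$ identifies. The corresponding quotient $\fN=\fN_{s+j_1}/\fN_s$ is cyclic by Nakayama's lemma. So it is free of rank one over $\fS/\varpi^{j_1}$, and it corresponds to $\psi\bmod\varpi^{j_1}$.

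The Frobenius of $\fN$ is given by a divisor of $\mathsf E^h$. By Weierstrass preparation, its $i$-th component is a unit times the reduction of a monic $P_i\in O[u]$ of degree at most $hd$, and $\mathsf E_i^h\in(P_i,\varpi^{j_1})$. Each root of $P_i$ is therefore congruent to a root of $\mathsf E_i$ to order $j_1\ord(\varpi)/hd$. So $P_i$ is a product of factors $u-\sigma\pi_0$ modulo $\varpi^{j_2}$, where $j_2=\lceil j_1/hd\rceil$.

A rank one module with unit Frobenius corresponds to an unramified character. Up to a unit, the factor $u-\sigma\pi_0$ is the Frobenius of the module of a crystalline character equal to $\sigma^{\pm1}$ on $\OO_k^\times$, since the module recovers the Hodge filtration \cite[\S1.2]{Kis06}. We obtain the congruence with $\pi'=\varpi^{j_2}$ and with $\theta$ a character of $\Gamma_k$ trivial on $\Gamma_{k_\infty}$.

Finally, $\theta$ cuts out an abelian extension $k'\subset k(\pi_s)$ for some $s$, of degree $\ell^t$ say. The norm of $\pi_s$ to $k'$ is a root of unity times $\pi_t$. So $z^{\ell^t}-\pi_0$ has abelian Galois group. Schinzel's theorem \cite[Thm.\ 2]{Sch77} then says that $\pi_0^{\#\mu_{\ell^t}(k)}$ is an $\ell^t$-th power in $k$. Hence $\mu_{\ell^t}\subset k$ and $\ell^t\le2d$.
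\end{proof}

\subsection{Stable summands}
Let $\Lambda\subset V_\tau$ be a stable lattice. A \emph{stable summand of depth $s$} is a stable direct summand $W\subset\Lambda/\pi\Lambda$ with $0<\operatorname{rank}W<m$, where $s=\ord\pi\in(0,\infty)$.

The next proof uses the method of isogeny characters \cite{Ser72,LV14,Alp21}. To obtain a polynomial bound we apply reciprocity to quotients of small primes, instead of to units.

\begin{prop}\label{summand}
There is a positive integer $M_0\le N^c$ with the following property for all $\ell$ and $\tau$. Let $W$ be a stable summand of depth $s$ of a stable lattice $\Lambda\subset V_\tau$. If $E$ is totally real, assume that $\Lambda$ is self-dual and that $\Phi$ vanishes on $W\times W$. Then $s\le\ord M_0$.
\end{prop}
\begin{proof}
\emph{Step 1: reciprocity.} For $n\in\Z[\Gal(F/\Q)]$ write $\alpha^n=\prod_\sigma\sigma(\alpha)^{n_\sigma}$, and likewise for ideals. Let $\psi$ be the character of $\det W$, and put $e=(2[F:\Q])!$.

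By \ref{field}(3), $\psi$ is trivial to order $s/c$ on inertia away from $\ell$. Above $\ell$, Lemma \ref{inertia} applies to an exterior power of $\Lambda$. Artin reciprocity now gives an $n$ with bounded coefficients such that
\begin{equation}\label{rec}
\psi(\Fr_v)^e\,\psi(\Fr_{v'})^{-e}\equiv\alpha^n\quad\text{to order }s/c
\end{equation}
whenever $v,v'\nmid N\ell$ are primes of $F$ and $v/v'=(\alpha)$. The element $n$ lies in a set of bounded size which does not depend on $\ell$, $\tau$ or $W$.

\emph{Step 2: test primes.} For each $n$ in this set we choose four primes of $F$. Let $w$ be a bounded integer which kills the roots of unity of every field of degree at most $21!\,[F:\Q]$. Let $J$ be the group of fractional ideals $\fa$ of $F$ such that $\fa^{wn}$ has a generator $y_{\fa}\in F$ with all complex absolute values $1$. This generator is unique up to a root of unity. There are two cases.

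(a) Suppose that $(1+\iota)n=0$ for all complex conjugations $\iota\in\Gal(F/\Q)$, and that $J$ contains every ideal. Put $\chi(\fa)=y_{\fa}^w$. Every $\alpha^n$ has absolute values $1$, so $\chi((\alpha))=\alpha^{w^2n}$. Thus $\chi$ is an algebraic Hecke character of conductor $1$ with values in $F$, and it defines a compatible family of $\ell$-adic characters. Call $v$ \emph{admissible} if it is generic for
\[U=\chi\oplus\bigoplus_{b=1}^{21ew^2}V^{\otimes b}.\]

(b) Otherwise some ideal class contains no prime $v\in J$ of degree one with $v\nmid N$. To see this, suppose first that $(1+\iota)n\neq0$ for some $\iota$. A prime $v\in J$ satisfies $v^{(1+\iota)n}=1$, which is impossible if the conjugates of $v$ are distinct. So any class will do. If all $(1+\iota)n$ vanish, then $J$ is a proper subgroup containing the principal ideals, and we take a class outside it. Call $v$ \emph{admissible} if it lies in the chosen class.

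In both cases, \ref{small} and \ref{generic} supply many admissible primes $v\nmid N$ of degree one and norm at most $N^c$, with distinct residue characteristics. By Minkowski's theorem, each such $v$ contains an element $a_v\ne0$ whose absolute values are at most $(|\disc F|^{1/2}\Nm v)^{1/[F:\Q]}$. The integral ideal $(a_v)/v$ has norm at most $|\disc F|^{1/2}$, so it has at most $N^c$ possible values. Taking $c_1$ large enough in \ref{small}, we find four primes for which this ideal is the same. Split them into two pairs. For each pair $(v,v')$, the element $\alpha=a_v/a_{v'}$ generates $v/v'$ and has height at most $N^c$.

Consider, for all $n$ and both pairs, the following numbers:
\begin{itemize}
\item the differences of two eigenvalues at $v$;
\item the differences $\alpha^n-\beta/\beta'$, where $\beta$ and $\beta'$ are products of at most $21e$ eigenvalues at $v$ and $v'$ respectively.
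\end{itemize}
By \ref{conventions}, there is $M_0\le N^c$ such that each of these which is nonzero has valuation at most $\ord_\ell M_0$, for every $\ell$.

\emph{Step 3: the bound.} Return to $W$. Take $n$ from Step 1, and a pair $(v,v')$ for this $n$ which is prime to $\ell$. Let $t$ be the semisimple part of $\Fr_v$ in $G(\Qb_\ell)$, and let $\mathbb T$ be a maximal torus containing it. Let $\mu_1,\dots,\mu_m$ be the weights of $\mathbb T$ on $V_\tau$. They are distinct. Put $t_i=\mu_i(t)$.

If two monic polynomials of degree $m$ over $\OO$ agree to order $s$, their roots can be matched to order $s/m!$. Indeed, one can match one pair of roots to order $s/m$, divide out these factors, and use induction. Now the characteristic polynomial of $\Fr_v$ on $W$ is a factor of the one on $\Lambda/\pi\Lambda$. So the roots of a monic lift of this factor are matched with $(t_i)_{i\in I}$, for a set $I$ with $0<|I|<m$. Hence $\psi(\Fr_v)^e$ is congruent to $\beta=\prod_{i\in I}t_i^e$ to order $s/c$. Define $\beta'$ in the same way at $v'$. By \eqref{rec},
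\[\ord(\alpha^n-\beta/\beta')\ge s/c.\]
If $\alpha^n\ne\beta/\beta'$, this gives $s\le c\ord M_0$.

Suppose that $\alpha^n=\beta/\beta'$. Since $v$ and $v'$ have different residue characteristics, $\beta$ generates the extension of the ideal $v^n$. So does every conjugate of $\beta$ over $F$. The ratio of two such conjugates is a unit with absolute values $1$, hence a root of unity. Therefore $\beta^w\in F$ and $v\in J$. We must be in case (a), and $\chi(v)=\beta^{w^2}$.

The Zariski closure of the image of $\Gamma_F$ in $G\times\mathbb G_m$, under $V\oplus\chi$, surjects onto $G$. So it contains $G^{\rm der}\times1$. It thus contains $(tt',\chi(v))$ for all $t'$ in the torus $\mathbb T'=\mathbb T\cap G^{\rm der}$. For general $t'$, eigenvalues on $U$ which are distinct at $t'=1$ remain distinct, and eigenvalues which vary by different characters of $\mathbb T'$ are distinct. By \ref{generic}, the number of distinct eigenvalues is already maximal at $t'=1$. Hence two eigenvalues which coincide at $t'=1$ vary by the same character of $\mathbb T'$. Applying this to $\chi(v)=\beta^{w^2}$, we see that $\sum_{i\in I}\mu_i$ is trivial on $\mathbb T'$.

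If $E$ is a CM field this is impossible, because $\mathbb T'$ maps onto a maximal torus of $\mathrm{SL}(V_\tau)$. If $E$ is totally real, then $\mathbb T'=\mathbb T$. So the set $\{\mu_i\}_{i\in I}$ is closed under negation, and the $t_i$ are distinct. The filtration $W\subset W^\perp\subset\Lambda/\pi\Lambda$ has last quotient $W^\vee$. We may choose the matching above using all three graded pieces. It then matches $(t_i^{-1})_{i\in I}$, to order $s/c$, with eigenvalues $t_j$ for $j\notin I$. But each such $t_i^{-1}$ equals $t_{i'}$ for some $i'\in I$. So two distinct eigenvalues at $v$ agree to order $s/c$, and again $s\le c\ord M_0$.

Replacing $M_0$ by a bounded power completes the proof.
\end{proof}

For $m=3$ we can drop the isotropy condition. The argument is modelled on Serre's treatment of normalizers of Cartan subgroups \cite{Ser72}.

\begin{prop}\label{rankthree}
Suppose that $E$ is totally real and $m=3$. There is a positive integer $M_1\le N^c$ such that, for all $\ell$ and $\tau$, every stable summand of a stable self-dual lattice $\Lambda\subset V_\tau$ has depth at most $\ord M_1$.
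\end{prop}
\begin{proof}
We may assume that $M_0$ is even. Put $b=\ord M_0$, and consider a summand of depth $s>5b$. After passing to its orthogonal if necessary, it is spanned by a primitive vector $\xi\in\Lambda$. Let $\eta$ be its character. By \ref{summand}, $\ord\Phi(\xi,\xi)\le b$, so $\eta^2\equiv1$ to order $s-b$. Hence $\eta$ is congruent to order $s-2b>\ord2$ to a unique character $\varepsilon\colon\Gamma_F\to\{\pm1\}$.

We claim that $\varepsilon\ne1$. The self-dual lattice $\Lambda$ has an $\SO_3$-equivariant cross product. The operator $A=\xi\times(\cdot)$ is skew, with eigenvalues $0,\pm z$, where $z^2=-\Phi(\xi,\xi)$. A primitive eigenvector $x\in\Lambda$ for $z$ is isotropic, and $A(A+z)\Lambda\subset\OO x$. If $\varepsilon=1$, then every $g\in\Gamma_F$ commutes with $A$ to order $s-2b$. So $A(A+z)gx\equiv2z^2gx$ to this order. Then $x$ spans a stable isotropic summand of depth $s-4b>b$, contrary to \ref{summand}.

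Next, $\varepsilon$ is unramified outside $N$. On inertia away from $\ell$ we have $(\eta-1)^3\equiv0$ to order $s$, so $\varepsilon=1$ there. Suppose that $\ell\nmid N$, and take a prime above $\ell$ of residue degree $f$. We may assume that $\ell$ exceeds a bounded threshold. By \ref{inertia}, $\varepsilon$ is then given on units by $x\mapsto\bar x^{\,a}$, where $a=\sum_{i<f}a_i\ell^i$ with bounded $a_i$. Thus $\ell^f-1$ divides $2a$. We take the threshold so that $\ell-1>2\max|a_i|$, which forces $a=0$.

Now take any finite set of primes $\ell$, each with a summand of depth $s_\ell>5\ord_\ell M_0$ and character $\varepsilon_\ell$. By averaging over $\Gamma_F$, there is an element $g$ with
\[\sum_{\varepsilon_\ell(g)=-1}\lceil s_\ell\rceil\log\ell\ \ge\ \frac12\sum_\ell\lceil s_\ell\rceil\log\ell .\]
The $\varepsilon_\ell$ cut out an abelian extension whose conductor has norm at most $N^c$. By \ref{small} there are primes $v_1,v_2\nmid N$ of norm at most $N^c$ and distinct residue characteristics whose Frobenius elements agree with $g$ on this extension. The rational numbers $\det(1+\Fr_{v_i}\mid V)$ have height at most $N^c$. They are nonzero because $\Fr_{v_i}\equiv1\pmod 4$ on $T_2$. If $\varepsilon_\ell(g)=-1$ and $v_i\nmid\ell$, then the $i$-th number has $\ell$-adic valuation at least $\lceil s_\ell/2\rceil$. It follows that $\prod_\ell\ell^{\lceil s_\ell\rceil}\le N^c$ for every choice of summands. Take $M_1$ to be $M_0^5$ times the largest such product.
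\end{proof}

\subsection{Distances between lattices}
Two lattices in $V_\tau$ can be written as $\Lambda=\bigoplus\OO x_i$ and $\Lambda'=\bigoplus\OO b_ix_i$, with $k_i=\ord b_i$ nondecreasing. Put
\[\dist(\Lambda,\Lambda')=k_m-k_1,\qquad
\Mid(\Lambda,\Lambda')=\bigoplus_i\OO\, b_i^{1/2}x_i=\sum_{b\in\Qb_\ell^\times}b\Lambda\cap b^{-1}\Lambda'.\]
The first is a metric on homothety classes. The second is symmetric in $\Lambda$ and $\Lambda'$, commutes with duality, and lies between $\Lambda\cap\Lambda'$ and $\Lambda+\Lambda'$. It is stable if $\Lambda$ and $\Lambda'$ are.

If $E$ is totally real, let $\Lambda^*$ be the $\Phi$-dual of $\Lambda$, and put $\Lambda^\natural=\Mid(\Lambda,\Lambda^*)$. This lattice is self-dual, and $\dist(\Lambda,\Lambda^\natural)=\frac12\dist(\Lambda,\Lambda^*)$.

\begin{corollary}\label{distance}
There is a positive integer $M\le N^c$ such that $\dist(\Lambda,\Lambda')\le\ord M$ for all $\ell$, $\tau$ and all stable lattices $\Lambda,\Lambda'\subset V_\tau$, in each of the following cases: $E$ is a CM field; $E$ is totally real and both lattices are self-dual; $E$ is totally real and $m=3$.
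\end{corollary}
\begin{proof}
In the basis $x_i$, the entries of $g\in\Gamma_F$ satisfy $\ord g_{ij}\ge k_i-k_j$. So $x_1,\dots,x_a$ span a stable summand of $\Lambda$ of depth $k_{a+1}-k_a$, whenever this gap is positive. It suffices to bound the gaps. In the CM case \ref{summand} does so.

If both lattices are self-dual, then $k_{m+1-i}=-k_i$, so we need only consider $a\le m/2$. For $i,j\le a$ we have
\[\ord\Phi(x_i,x_j)\ge-k_i-k_j\ge-2k_a\ge k_{a+1}-k_a .\]
The summand is therefore isotropic, and \ref{summand} applies again. If $m=3$, compare both lattices with $\Lambda^\natural$ and use \ref{rankthree}.
\end{proof}

For an $\OO_E$-lattice $\LL\subset V$ put $\LL_\tau=\LL\otimes_{\OO_E,\tau}\OO$. This preserves elementary divisors at the prime of $E$ determined by $\ell$ and $\tau$. Every prime of $E$ arises in this way.

\section{Proof of theorem}
\setcounter{subsection}{1}
\setcounter{subsubsection}{0}

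We first bound the degree of a polarization by the Picard discriminant. This is a quantitative form of the reflection argument in \cite{LMS14,She17}.

\begin{lemma}\label{polarization}
Let $X/K$ be a K3 surface and put $\Delta=|\disc\NS|$. Then $X$ has a polarization $h$ with $h^2\le c\Delta^c$.
\end{lemma}
\begin{proof}
The group $\Gamma_K$ acts on $\NS$ through a group of bounded order. Let $P$ be the invariant sublattice, which contains an ample class. The index of $P\oplus P^\perp$ in $\NS$ is bounded, so $|\disc P|\le c\Delta$.

There is $x_0\in P$ with $0<x_0^2\le c\Delta^c$. Indeed, diagonalize the form over $\mathbb R$. Minkowski's theorem gives a primitive $z\in P$ with $|z^2|\le c|\disc P|$. If $z^2>0$ we are done. If $z^2<0$, use induction on the rank with $z^\perp$, whose discriminant is at most $|z^2\disc P|$ in absolute value. If $z^2=0$, choose $y\in P$ with $0<y\cdot z\le|\disc P|$. Then some $y+jz$ has square in $(0,2y\cdot z]$.

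The roots of $\NS$ orthogonal to $x_0$ are bounded in number, and none is orthogonal to all of $P$. The negative definite lattice $P\cap x_0^\perp$ has discriminant at most $c\Delta^c$ in absolute value. By Minkowski's second theorem, it is rationally spanned by vectors whose squares satisfy a bound of the same form. A bounded combination $y$ of these vectors is orthogonal to none of the above roots.

Any other root $r$ has projection $r'$ to $x_0^\perp\otimes\Q$ with $|r'^2|=2+(r\cdot x_0)^2/x_0^2\le3(r\cdot x_0)^2$. So $|r\cdot y|\le|3y^2|^{1/2}|r\cdot x_0|$. Let $j$ be the least integer greater than $|3y^2|^{1/2}$. Then $x=jx_0+y\in P$ is orthogonal to no root, and $0<x^2\le c\Delta^c$.

After a change of sign, the Weyl group orbit of $x$ contains exactly one ample class $h$ \cite[Ch.\ 8]{Huy16}. The orbit is $\Gamma_K$-stable, so $h$ is invariant.
\end{proof}

\begin{prop}\label{classes}
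The set $\SF$ has at most $N^{c\log N}$ similarity classes, and at most $N^{c\log\log N}$ under GRH.
\end{prop}
\begin{proof}
The action of $\Gamma_F$ on $T_2$ factors through the Galois group $\Pi$ of the maximal pro-$2$ extension of $F$ unramified outside $N$. By Kummer theory and \ref{conventions}, $\Pi$ has at most $c\log N$ topological generators.

Suppose that $X,Y\in\SF$ are not similar and that their lattices $T$ have the same rank. By \ref{field}(4) and \ref{small}, the traces of some $\Fr_v$ on $V(X)$ and $V(Y)$ differ, where $v\nmid N$ and $\Nm v\le x$. Here $x=N^c$, or $x=(\log N)^c$ under GRH. The difference of the traces, multiplied by $\Nm v$, is a nonzero integer of absolute value at most $42x$. Let $k$ be minimal with $2^k>42x$. Then the two representations are not isomorphic modulo $2^k$. Finally, there are at most $N^{ck}$ continuous homomorphisms $\Pi\to\GL_t(\Z/2^k)$ with $t\le21$.
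\end{proof}

\begin{prop}\label{count}
A similarity class in $\SF$ has at most $(ND)^c$ members with $\delta\le D$.
\end{prop}
\begin{proof}
Fix one such member $X$, and let $Y$ be another. Identify $V(Y)$ with $V=V(X)$ as a Hodge structure. By \ref{field}, this identification is $\Gamma_F$-equivariant. The intersection form of $Y$ becomes $\operatorname{Tr}_{E/\Q}(a\Phi)$, with $a$ in the maximal totally real subfield $E_0$ of $E$.

Put $\LL_Y=\OO_ET(Y)$, and let $\LL_Y'$ be its dual for the form of $Y$. If $j$ is the index of $\End_{\rm Hdg}T(Y)$ in $\OO_E$, then $j^2\disc T(Y)$ divides $\delta(Y)$, and
\begin{equation}\label{sandwich}
j\LL_Y\subset T(Y)\subset\LL_Y,\qquad j^2\LL_Y\subset\LL_Y'\subset(\disc T(Y))^{-1}\LL_Y .
\end{equation}
If $E$ is totally real, then $\LL'_{Y,\tau}$ is homothetic to $\LL_{Y,\tau}^*$, so $\dist(\LL_{Y,\tau},\LL_{Y,\tau}^\natural)\le\ord\delta(Y)$. In all cases \ref{distance} gives
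\[\dist(\LL_{X,\tau},\LL_{Y,\tau})\le\ord M',\qquad M'=M\delta(X)\delta(Y).\]
Hence $M'\fa\LL_X\subset\LL_Y\subset\fa\LL_X$ for some fractional ideal $\fa$ of $E$. By changing the identification by an element of $E^\times$, we may take $\fa$ from a fixed set of representatives of the class group. This group has order at most $N^c$, by \ref{field}(2). So there are at most $(ND)^c$ possibilities for $\LL_Y$.

Given $\LL_Y$, \eqref{sandwich} leaves at most $cD^c$ possibilities for $\LL'_Y$, and these two lattices determine the ideal $(a)$. Changing the identification by a unit of $E_0$ multiplies $a$ by the square of a unit, so we may take $a$ from a set of at most $cD^c$ elements. By \eqref{sandwich} there are then at most $cD^c$ possibilities for $T(Y)$. So $T(Y)$ lies in one of at most $(ND)^c$ Hodge isometry classes.

Choose a polarization $h$ of $Y$ as in \ref{polarization}. Its orthogonal complement $P$ in $\NS(Y)$ is negative definite with $|\disc P|\le cD^c$. By Minkowski reduction, $P$ lies in one of at most $cD^c$ isometry classes. The lattice $H(Y)$ lies between $T(Y)\oplus\Z h\oplus P$ and its dual. So there are at most $(ND)^c$ possibilities for the pair $(H(Y),h)$ with its Hodge structure. By the Torelli theorem \cite[Ch.\ 7]{Huy16}, the same holds for $(Y_\C,h)$.

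It remains to count forms. Let $(Y,h)$ and $(Y',h')$ be two such pairs which are isomorphic over $\C$, hence over $\Qb$. By \ref{field}(1), an isomorphism and its $\Gamma_F$-conjugates induce the same map on $H^2$. Automorphisms of K3 surfaces act faithfully on $H^2$, so the isomorphism is defined over $F$. Thus $(Y',h')$ is determined by an element of $H^1(\Gal(F/K),\Aut(Y_F,h))$. This set has bounded size, because $\Aut(Y_F,h)$ is a finite subgroup of $\GL_{22}(\Z)$.
\end{proof}

We now use the triviality of the action on $T^\vee/T$. For $X\in\SF$ put $T^+=\OO_ET^\vee$, and let $T^-$ be the largest $\OO_E$-submodule of $T$. Both have stable completions.

Let $v$ be generic for $V$, with $\Nm v\le N^c$, and put $\gamma=\Fr_v$. By \ref{zarhin} and \ref{generic}, the eigenvalues of $\gamma$ other than $1$ are simple. The eigenvalue $1$ occurs only if $E$ is totally real and $m$ is odd, and then it occurs once on each $V_\tau$. In particular $\gamma$ is semisimple. Let $d_v\le N^c$ be the absolute value of the numerator of the discriminant of its minimal polynomial. For $\ell$ prime to $v$, let $\pr\in\Q_\ell[\gamma]$ be the projector onto $(\gamma-1)V_\ell$.

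\begin{lemma}\label{gamma}
If $\ell$ is prime to $v$, then $d_v(\gamma-1)T^+_\ell\subset T^-_\ell$. If moreover $\ell\nmid d_v$ and $1$ is an eigenvalue of $\gamma$, then $\pr T^+_\ell=\pr T^-_\ell$.
\end{lemma}
\begin{proof}
Let $x\in\OO_E$. It commutes with $\gamma$, which has simple eigenvalues on $\pr V_\ell$. So $x\pr$ is an integral element of $\Q_\ell[\gamma]$, and $d_vx\pr\in\Z_\ell[\gamma]$. Since $(\gamma-1)T_\ell^\vee\subset T_\ell$, we get
\[d_v(\gamma-1)xT^\vee_\ell=(d_vx\pr)(\gamma-1)T_\ell^\vee\subset T_\ell .\]
Thus $d_v(\gamma-1)T^+_\ell$ is an $\OO_E$-submodule of $T_\ell$, which proves the first assertion. Under the further hypotheses, $\pr\in(\gamma-1)\Z_\ell[\gamma]$, which gives the second.
\end{proof}

\begin{prop}\label{delta}
If $X\in\SF$ is not exceptional, then $\delta(X)\le N^c$.
\end{prop}
\begin{proof}
In each of the three cases below we use a prime $v$ of norm at most $N^c$, and obtain a bound at all $\ell$ prime to $v$. By \ref{small} we may use two such primes with distinct residue characteristics, which covers every $\ell$.

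In the first two cases we find a positive integer $j\le N^c$ with $jT^+\subset T^-$. This suffices, since then $jT^\vee\subset T$ and $j\OO_E\subset\End_{\rm Hdg}(T)$, while $|\disc E|\le N^c$.

Suppose that $E$ is a CM field or that $m$ is even, and take $v$ generic for $V$. Then $\det(\gamma-1)$ is a nonzero rational number of height at most $N^c$. By \ref{gamma}, $d_v\det(\gamma-1)T^+_\ell\subset T^-_\ell$.

Suppose that $E$ is totally real and $m=3$, and again take $v$ generic. By \ref{distance}, for each $\tau$ there is $b\in\Qb_\ell^\times$ with $MbT^+_\tau\subset T^-_\tau\subset bT^+_\tau$. By \ref{gamma}, the operator $d_v(\gamma-1)/b$ preserves $T^+_\tau$. An eigenvalue $t\ne1$ of $\gamma$ on $V_\tau$ satisfies $\ord(t-1)\le\ord d_v$. Hence $\ord b\le2\ord d_v$ and $Md_v^2T^+_\ell\subset T^-_\ell$.

In the remaining case, condition (2) of \ref{exceptional} fails. So $E=\Q$ and $\delta(X)=[T^\vee:T]$. For $g\in\Gamma_K$ let $P_g$ be its characteristic polynomial on $\NS$, and put $f(g)=\det(P_g(g)\mid T_2)$. By hypothesis $f$ is not identically zero. Use \ref{small} to choose a prime $v$ of $K$ such that $g=\Fr_v$ has $f(g)\neq0$. The number $f(g)$ is rational of height at most $N^c$, and can be computed on any $T_\ell$ with $\ell$ prime to $v$. The operator $P_g(g)$ kills $\NS^\vee/\NS\simeq T^\vee/T$. So $P_g(g)T_\ell^\vee\subset T_\ell$ and $\ord_\ell\delta(X)\le\ord_\ell f(g)$.
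\end{proof}

\begin{prop}\label{isogeny}
A similarity class in $\SF$ meets at most $N^c$ isogeny classes.
\end{prop}
\begin{proof}
If $E$ is a CM field or $m$ is even, this follows from \ref{count} and \ref{delta}. Suppose that $E$ is totally real and $m$ is odd. Fix $X$ in the class and a prime $v$ generic for $V$, with $\Nm v\le N^c$. For another member $Y$, define $a$, $\LL_Y$ and $\LL'_Y$ as in the proof of \ref{count}. We claim that $a$ has even valuation at every prime of $E$ not dividing $N'=NMd_v\Nm v$.

Let $\ell\nmid N'$, fix $\tau$, and put $\Lambda_Y=\LL_{Y,\tau}$. Since $\ell$ is unramified in $E$, we have $\Lambda_Y^*=\tau(a)\LL'_{Y,\tau}$. Therefore
\[\Lambda_Y^\natural=\tau(a)^{1/2}\Mid(\Lambda_Y,\LL'_{Y,\tau}).\]
Both $\LL_Y$ and $\LL_Y'$ lie between $T^-(Y)$ and $T^+(Y)$. So \ref{gamma}, applied to $Y$, gives $\pr\Lambda_Y^\natural=\tau(a)^{1/2}\pr\Lambda_Y$. Likewise $\pr\Lambda_X^\natural=\pr\Lambda_X$. By \ref{distance} the self-dual lattices $\Lambda_X^\natural$ and $\Lambda_Y^\natural$ are homothetic, hence equal. Thus
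\[\pr\Lambda_X=\tau(a)^{1/2}\pr\Lambda_Y .\]
The modules $\pr\Lambda_X$ and $\pr\Lambda_Y$ are nonzero, and both come from lattices over the completion of $E$, which is unramified. So $\frac12\ord\tau(a)$ is an integer, as claimed.

By \ref{conventions}, $a$ lies in one of at most $N^c$ classes in $E^\times/E^{\times2}$. This class determines $V(Y)$ up to Hodge isometry. By Witt's cancellation theorem it then determines $H(Y)\otimes\Q$ up to Hodge isometry.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The set $\Shaf(K,S)$ is a union of at most $N^c$ sets $\SF$. Part (1) follows from \ref{classes} and \ref{isogeny}. Isogenous members of $\SF$ are similar, so (2) follows from \ref{count}. Part (3) follows from \ref{delta} and \ref{polarization}. Part (4) follows from (1), (2) and (3). Under GRH we use the second bound in \ref{classes}.
\end{proof}

\end{document}
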